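\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{specthm}{Theorem}
\newtheorem{speccor}[specthm]{Corollary}
\renewcommand{\thespecthm}{\Alph{specthm}}
\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gt}{\tilde{\g}}
\newcommand{\n}{\mathfrak{n}}
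\newcommand{\s}{\mathfrak{s}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oct}{\mathbb{O}}
\newcommand{\drho}{\mathrm{d}\rho}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Generically free representations: the reducible case]{Generically free representations:\\ the reducible case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garibaldi and Guralnick determined which faithful irreducible representations of a simple algebraic group are generically free in the sense of group schemes. We extend their theorem to reducible representations. The classification is complete in characteristic other than 2 and 3. In those two characteristics it covers every representation whose composition factors have central kernel. We also prove that, for an arbitrary linear algebraic group $G$, every faithful irreducible representation of dimension greater than $2\dim G$ is generically free, and that this bound is sharp.
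\end{abstract}

\maketitle

Fix an algebraically closed field $k$ of characteristic $p \ge 0$. A representation $V$ of an algebraic group $G$ is \emph{generically free} if the scheme-theoretic stabilizer $G_v$ is trivial for all $v$ in a dense open subset. For $G$ simple and $V$ faithful and irreducible, Garibaldi and Guralnick \cite[Th.~A]{GG3}, building on \cite{GL}, \cite{GG1} and \cite{GG2}, showed that this happens exactly when $\dim V > \dim G$, apart from two tables of exceptions. The purpose of this paper is to remove the hypothesis that $V$ is irreducible.

Call an irreducible representation of a simple group \emph{almost faithful} if its kernel is central. This excludes the trivial representation and those that, on the simply connected cover, factor through the Frobenius or a very special isogeny. For any representation $V$, let $V_c$ be the direct sum of the almost faithful composition factors of $V$, counted with multiplicity. Say that $p$ is \emph{degenerate} for $G$ if $p = 2$ and $G$ is not of type $E$, or if $p = 3$ and $G$ has type $A_1$, $A_2$ or $G_2$.

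\begin{specthm} \label{MT}
Let $V$ be a faithful representation of a simple algebraic group $G$. Assume that $p$ is not degenerate for $G$, or that every composition factor of $V$ is almost faithful.
\begin{enumerate}
\item \label{MT.et} The stabilizer of a generic $v \in V$ is finite \'etale if and only if $\dim V_c > \dim G$ and $V_c$ is not in Table \ref{t.net}.
\item \label{MT.free} $V$ is generically free if and only if, in addition, either $V_c$ is not in Table \ref{t.et} or some nontrivial composition factor of $V$ is not almost faithful.
\end{enumerate}
Both ``if'' statements hold for every faithful $V$ in every characteristic.
\end{specthm}

For irreducible $V$ this is \cite[Th.~A]{GG3}, which we use in the proof. The restriction on $p$ is the exact one: for each type and each degenerate $p$, we exhibit in \S\ref{eg.sec} a group and a representation for which ``only if'' fails. In such characteristics, generic freeness need not be determined by the composition factors, and we do not classify the representations that violate the assumption.

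In the tables, $G$ is named by its simply connected cover, modules are listed up to graph automorphisms, and weights are numbered as in Bourbaki. We write $M$ for the natural module of a classical group, or a smallest almost faithful irreducible module of an exceptional one. Further, $\La^i$ and $S^i$ are the exterior and symmetric powers of $M$; $\ad$ is the irreducible module whose highest weight is the highest root; and $\Delta$ is a spin or half-spin module. The symbol $L^{(*)}$ means $L$ or $L^*$. In a direct sum $mL^{(*)}$ or $s\Delta$, the choice is made separately for each summand. Finally, $q > 1$ is a power of $p$ and $[q]$ denotes a Frobenius twist.

\begin{table}[htbp]
\small
\begin{tabular}{lcll}
$G$&$p$&module&conditions\\ \hline\hline
$\SL_n$&any&$aM \op bM^*$&$a, b \le n-1$ and $a+b \le 2n-3$\\
$\SL_n$, $n \ge 4$&any&$\La^2 \op aM \op bM^*$&$a+b \le n-1$; $b \le n-2$ if $n$ is odd\\
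$\SL_n$, $n \ge 4$&any&$2\La^{2(*)} \op M$&\\
$\SL_n$, $n \ge 3$&$\ne 2$&$S^2 \op mM^{(*)}$&$m \le n-2$\\
$\SL_n$, $n \ge 4$&$\ne 2$&$S^2 \op \La^{2(*)}$&\\
$\SL_6$&any&\multicolumn{2}{l}{$3\La^{2(*)}$, \ $2\La^3$, \ $\La^3 \op 2M \op M^*$}\\
$\SL_7$&any&$\La^3 \op 2M^{(*)}$&\\
$\SL_8$&any&$\La^3 \op M^{(*)}$&\\
$\Sp_n$&any&$mM$&$m \le n-1$\\
$\Sp_6$&any&$2L(\omega_2)$&\\
$\Spin_n$, $n \ge 5$&any&$mM$&$m \le n-2$\\
$\Spin_7$&any&$mM \op s\Delta$&$m+s = 3$\\
$\Spin_8$&any&$mM \op s\Delta$&$m+s = 4$\\
$\Spin_9$&any&$mM \op s\Delta$&$(m,s) = (3,1), (1,2)$\\
$\Spin_{10}$&any&$mM \op s\Delta$&$(m,s) = (3,1), (4,1), (2,2), (0,3)$\\
$\Spin_n$&any&$mM \op \Delta$&$(n,m) = (11,3), (12,3), (12,4), (14,2)$\\
$E_6$&any&$3M^{(*)}$&\\
$G_2$&2&$3M$&\\ \hline
$\SL_4$&$>0$&$\La^2 \ot M^{[q]}$&$q > 2$\\
$\SL_8$&2&$\La^4$&\\
$\SL_9$&3&$\La^3$&\\
$\Sp_4$&5&$L(\omega_1+\omega_2)$&\\
$\Sp_8$&3&$L(\omega_3)$&\\
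$\Spin_{16}$&2&$\Delta$&
\end{tabular}
\medskip
\caption{Exceptions whose generic stabilizer, modulo the kernel, is not \'etale. For $\Spin_n$ with $n$ odd and $p = 2$, $M$ is not almost faithful, so only $m = 0$ occurs.} \label{t.net}
\end{table}

\begin{table}[htbp]
\small
\begin{tabular}{lcl||lcl}
$G$&$p$&reducible&$G$&$p$&irreducible\\ \hline\hline
$\SL_n$, $n \ge 3$&$\ne 2$&$2S^{2(*)}$&$\SL_2$&$\ne 2,3$&$S^3$, $S^4$\\
$\SL_6$&$\ne 2$&$S^2 \op \La^3$&$\SL_3$&$\ne 2,3$&$S^3$\\
$\Sp_6$&$\ne 2$&$2L(\omega_3)$&$\SL_4$&3&$L(\omega_1+\omega_2)$\\
$\SL_3$&3&$\ad \op M$&$\SL_8$&$\ne 2$&$\La^4$\\
$\SL_4$&2&$\ad \op M$&$\SL_9$&$\ne 3$&$\La^3$\\
$\Spin_{2\ell}$, $\ell \ge 3$&2&$\ad \op M$&$\SL_n$&$>0$&$M \ot M^{(*)[q]}$\\
&&&$\Sp_8$&$\ne 2$&$L(\omega_4)$\\
&&&$\Spin_n$, $n \ge 5$&$\ne 2$&$L(2\omega_1)$\\
&&&$\Spin_{16}$&$\ne 2$&$\Delta$
\end{tabular}
\medskip
\caption{Exceptions whose generic stabilizer, modulo the kernel, is finite \'etale and nontrivial.} \label{t.et}
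\end{table}

\subsection*{Large representations}
Taking the maximum of $\dim G$ and the dimensions in the two tables gives the following.

\begin{speccor} \label{bound}
In every characteristic, a faithful representation $V$ of a simple group $G$ is generically free if $\dim V_c > b(G)$, where $b(G)$ is given by
\[
\begin{array}{c|ccccc}
G&\SL_2&\SL_3&\SL_n\ (n \ge 5)&\Sp_n\ (n \ge 6)&\Spin_n\ (n \ge 5)\\ \hline
b(G)&5&12&n(2n-3)&n(n-1)&n(n-2)
\end{array}
\]
and $b(G) = 18, 52, 81, 133, 248$ for $G_2, F_4, E_6, E_7, E_8$ respectively. No smaller bound depending only on the type of $G$ has this property.
\end{speccor}

For comparison, Burness, Gerhardt and Guralnick \cite[\S1]{BGG}, using \cite{GG1}, obtain the bounds $\frac94 n^2$, $\frac32 n^2$ and $2(n-1)^2$ for the classical groups and $48$, $240$, $360$, $630$, $1200$ for the exceptional ones. They measure $V$ by $\dim V/V^{[\g,\g]}$, which can exceed $\dim V_c$ when $V$ is not semisimple. They also assume that $p$ is not \emph{special}, i.e., not the multiplicity of a bond in the Dynkin diagram. For special $p$ there is no bound in terms of that measure \cite[\S9]{GG3}.

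Each $b(G)$ is less than $2\dim G$. This reflects a phenomenon that has nothing to do with $G$ being simple, or even connected.

\begin{specthm} \label{any}
Let $V$ be a representation of a linear algebraic group $G$. Suppose that, for every normal subgroup scheme $N \ne 1$, the composition factors of $V$ on which $N$ acts nontrivially have total dimension greater than $2\dim \Lie(N)$. Then $V$ is generically free.

In particular, a faithful irreducible representation with $\dim V > 2\dim G$ is generically free.
\end{specthm}

The inequality is sharp for every positive value of $\dim G$: the group $\mathrm{O}_2 \wr S_m$ has dimension $m$ and acts faithfully and irreducibly on $k^{2m}$, and a generic vector is fixed by a reflection. The proof of Theorem \ref{any} uses no classification.

\subsection*{Relation to earlier work}
In characteristic zero, the classification in Theorem \ref{MT} is due to \'Elashvili \cite{Ela} for stabilizers of positive dimension and to A.M.~Popov \cite{PopAM} for finite ones. The device of passing to the stabilizer of one summand is taken from that classical work. In positive characteristic, the closest results are those already mentioned, the bounds for special $p$ in \cite{GG3}, and the determination of generic stabilizers on irreducible modules (\cite{GL}, \cite{GG4}) and on their Grassmannians \cite{GL}. Some reducible entries of our tables appear as examples in \cite{BGG} and \cite{GG3}. We make no computer calculations beyond those in the works cited.

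\smallskip

We recall what we need about irreducible representations in \S\ref{irred.sec}. In \S\ref{lem.sec} we compare a representation with its summands and with its semisimplification, and in \S\ref{any.sec} we prove Theorem \ref{any}. Sections \ref{nat.sec}--\ref{E.sec} treat direct sums of almost faithful modules, type by type. After the examples in \S\ref{eg.sec}, we prove Theorem \ref{MT} in \S\ref{MT.sec}.

\section{Irreducible representations} \label{irred.sec}

Algebraic groups are smooth and affine, and semisimple groups are connected. Kernels, centers and stabilizers are group schemes, and $\g := \Lie(G)$. A representation is \emph{virtually free} if $G_v$ equals the kernel for generic $v$. A subgroup scheme $H$ is a \emph{stabilizer in general position} (s.g.p.) if $G_v$ is conjugate to $H$ for generic $v$. We write $\Oct$ for the octonion algebra and $\Oct_0$ for its subspace of trace zero elements.

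Let $G$ be simple and simply connected, and let $L$ be an almost faithful irreducible module. We use the following known facts.

\subsection*{The case $\dim L > \dim G$}
The generic stabilizer modulo the kernel is non-\'etale if $L$ is in Table \ref{t.net}, \'etale and nontrivial if $L$ is in Table \ref{t.et}, and trivial otherwise \cite[Th.~A]{GG3}. There is an s.g.p.; it is finite, and its identity component lies in a torus \cite[Th.~1.1]{GG4}.

\subsection*{The case $\dim L \le \dim G$}
We then call $L$ \emph{small}. By \cite{Lue}, up to graph automorphisms $L$ is one of
\begin{itemize}
\item $M$ or $\ad$;
\item $S^2$ ($p \ne 2$), $\La^2$, or $\La^3$ ($6 \le n \le 8$) for $\SL_n$;
\item $L(\omega_2)$ for $\Sp_n$, or $L(\omega_3)$ ($p \ne 2$) for $\Sp_6$;
\item $\Delta$ for $\Spin_n$ with $n \le 14$.
\end{itemize}
The module $\ad$ is almost faithful only if $p$ is not special and $(G,p) \ne (\SL_2, 2)$. Table \ref{t.sgp} lists the s.g.p.\ $H$ in the cases we need. The groups of $k$-points are given in \cite[Tables 1.2, 1.3]{GL} and constructed in the propositions cited there. Smoothness is \cite[Th.~1.2]{GG4}; for the spin groups see also \cite[Table 1]{GGspin}.

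\begin{table}[htbp]
\small
\begin{tabular}{llll}
$G$&$L$&$H$&restrictions to $H^\circ$\\ \hline\hline
any&$\ad$&$T.W_0$&\\
$\SL_n$&$S^2$&$\SO_n$&\\
$\SL_n$, $n$ even&$\La^2$&$\Sp_n$&\\
$\SL_6$&$\La^3$&$(\SL_3 \times \SL_3).\eps$&$M = U_1 \op U_2$\\
$\SL_7$&$\La^3$&$G_2$&$M^{(*)} = \Oct_0$ or $\Oct/k$\\
$\SL_8$&$\La^3$&$\PGL_3.\eps$&$M$ has the character of $\mathfrak{sl}_3$\\
$\Sp_{2\ell}$&$L(\omega_2)$&$(\SL_2)^\ell.W_1$&$M = U_1 \op \cdots \op U_\ell$\\
$\Sp_6$&$L(\omega_3)$&$\SL_3$&$M = U \op U^*$\\
$\Spin_7$&$\Delta$&$G_2$&$L = \Oct$\\
$\Spin_9$&$\Delta$&$\Spin_7$&\\
$\Spin_{12}$&$\Delta$&$\SL_6.\eps$&$M = U \op U^*$, $L = \La^{\mathrm{even}} U$\\
$\Spin_{14}$&$\Delta$&$(G_2 \times G_2).\eps$&$L = \Oct \ot \Oct$\\
$F_4$&$M$&$\Spin_8.W_2$&\\
$E_6$&$M$&$F_4$&$M^{(*)} = {}$Albert algebra\\
$E_7$&$M$&$E_6.\eps$&$M = k \op U \op U^* \op k$
\end{tabular}
\medskip
\caption{Stabilizers in general position for small modules. Here $U$ and $U_i$ are the modules ``$M$'' for the simple factors of $H^\circ$.} \label{t.sgp}
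\end{table}

In the table, $T$ is a maximal torus and $W_0$ is a subgroup of the Weyl group. It is trivial, except that it is $\Z/3$ for $A_2$ with $p = 3$, and for $p = 2$ it is $\{\pm 1\}$ for $G_2$, $E_7$, $E_8$; the group of even sign changes for $D_\ell$ with $\ell = 3$ or $\ell \ge 5$; and a group containing the even sign changes for $D_4$. The group $W_1$ permutes the $U_i$ faithfully and is trivial if $\ell = 2$. The group $W_2$ is trivial unless $p = 3$, when it is $\Z/3$ acting by triality. The subgroup $\Spin_7$ of $\Spin_9$ is the stabilizer in $\Spin_8$ of a generic half-spinor.

The group $\eps$ is trivial unless $p = 2$, when it is $\Z/2$ acting by an outer automorphism, which exchanges the two factors if there are two. For $\SL_6$, $\Spin_{12}$ and $E_7$, the group $H^\circ$ fixes the highest and lowest weight coordinates on $L$, and $\eps$ exchanges them.

\smallskip
In \S\S\ref{nat.sec}--\ref{E.sec} we prove the semisimple case of Theorem \ref{MT}:

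\begin{prop} \label{ss}
Let $G$ be simple and simply connected, and let $V$ be a direct sum of almost faithful irreducible modules with $\dim V > \dim G$. Modulo the kernel, the generic stabilizer is non-\'etale if $V$ is in Table \ref{t.net}, finite \'etale and nontrivial if $V$ is in Table \ref{t.et}, and trivial otherwise.
\end{prop}

\section{Lemmas on generic stabilizers} \label{lem.sec}

\subsection*{Direct sums}
The set of $v$ for which $G_v$ is central (or has positive dimension, or is \'etale modulo the kernel) is constructible. So such a property holds generically once it holds on a dense set. In particular, if $V_1$ has s.g.p.\ $H$, then each of these properties may be tested for $V_1 \op V_2$ on the groups $H_w$ with $w \in V_2$ generic. We say that $V_1 \op V_2$ \emph{reduces to} $H$ acting on $V_2$.

\begin{lem} \label{toral}
If $H$ is diagonalizable, or finite with diagonalizable identity component, then every representation of $H$ is virtually free.
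\end{lem}

\begin{proof}
If $H$ is diagonalizable, take $v$ with a nonzero component in every weight space. If $H$ is finite, do this for $H^\circ$, and also avoid the finitely many proper subspaces that are fixed spaces of elements of $H(k)$. Then $H_v$ and the kernel have the same identity component and the same $k$-points, so they agree.
\end{proof}

For semisimple $G$ we will use the following consequences without comment. If the generic stabilizer on a direct summand of $V$ is central, then $V$ is virtually free. If $V_2$ has central kernel and is virtually free for the s.g.p.\ of $V_1$, then $V_1 \op V_2$ is virtually free. Call $V_1$ \emph{terminal} if $G_v$ is as in Lemma \ref{toral} for a dense set of $v \in V_1$. Then $V_1 \op V_2$ is virtually free for every $V_2$ with central kernel.

Almost faithful irreducible modules of dimension greater than $\dim G$ are terminal. Therefore \emph{in proving Proposition \ref{ss} we may assume that every irreducible summand is small.}

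To deal with a disconnected algebraic group $H$, we note:
\begin{equation} \label{comp}
\parbox{4.2in}{\emph{If every nonidentity element of $H/H^\circ$ moves some $H^\circ$-invariant rational function on $V$, then $H_v \subseteq H^\circ$ for generic $v \in V$.}}
\end{equation}
For the rows $\SL_6$, $\Spin_{12}$ and $E_7$ of Table \ref{t.sgp}, this applies whenever $V$ has $L$ as a direct summand.

\subsection*{Semisimplification}
The next lemma is a case of V.L.~Popov's stability criterion \cite{PopVL}. We recall the argument to show that the characteristic plays no role.

\begin{lem} \label{stable}
Let $G \ne 1$ be semisimple. If $G_v$ is finite for generic $v \in V$, then generic orbits are closed, and $\dim V > \dim G$.
\end{lem}

\begin{proof}
Since $G$ is connected and has no nontrivial characters, every $G$-stable hypersurface is cut out by an invariant, and $k(V)^G$ is the fraction field of $k[V]^G$. By Rosenlicht's theorem, a generic fiber $F$ of $V \to \Spec k[V]^G$ has dimension $\dim G$. Let $Z \subsetneq V$ be the closed set of vectors with infinite stabilizer. Its components of codimension 1 miss $F$, so $\dim (Z \cap F) \le \dim G - 2$.

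For $v \in F \setminus Z$, the orbit $G/G_v$ is affine, so its boundary is empty or of dimension $\dim G - 1$. The boundary lies in $Z \cap F$, so it is empty. Finally, this closed orbit has dimension $\dim G$ and does not contain $0$.
\end{proof}

\begin{prop} \label{degen}
Let $G$ be semisimple, and let $V'$ be the direct sum of the composition factors of a representation $V$.
\begin{enumerate}
\item \label{degen.et} If the generic stabilizer on $V'$ is \'etale, so is the generic stabilizer on $V$.
\item \label{degen.free} If the generic stabilizer on $V'$ is central, then $V$ is virtually free.
\item \label{degen.D} Let $D \subseteq G$ be a diagonalizable subgroup scheme. If some $v \in (V')^D$ has $\g v + (V')^D = V'$, then $G \cdot V^D$ is dense in $V$.
\end{enumerate}
\end{prop}

Part \eqref{degen.et} is in \cite[\S2]{GG1}, where an example for the additive group shows that generic freeness need not pass from a submodule to the whole module.

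\begin{proof}
Let $\rho$ be the action on $V$. Split a composition series $D$-equivariantly, so that $V = V' = \bigoplus V'_i$ as $D$-modules and each $\bigoplus_{i \le j} V'_i$ is $\rho(G)$-stable. Let $\theta(t)$ act by $t^{-i}$ on $V'_i$. The representations $\rho_t := \theta(t) \rho\, \theta(t)^{-1}$ extend to $t = 0$, where they give $V'$. Thus $G$ acts on $V \times \mathbb{A}^1$, with fiber $V'$ over $0$ and all other fibers isomorphic to $V$.

For fixed $v$, injectivity of $x \mapsto \drho_t(x)v$ and its surjectivity modulo $V^D$ are open conditions on $t$. The first gives \eqref{degen.et}. The second says that $G \times V^D \to V$ has surjective differential at $(1,v)$, and gives \eqref{degen.D}.

For \eqref{degen.free}, the kernel of $V'$ is diagonalizable, so it acts trivially on $V$. Dividing by it, we may assume that $V'$ is generically free. By Lemma \ref{stable}, a generic point $(v,0)$ is stable, i.e., has closed orbit and finite stabilizer. The stable locus of the affine variety $V \times \mathbb{A}^1$ is open, and $G$ acts properly on it (\cite[Cor.~2.5]{MFK}, with the appendices there for $p > 0$). Over this locus the stabilizer group scheme is proper and affine, hence finite, so the order of its fibers is upper semicontinuous. It is therefore trivial on a nonempty open set, and this set meets a fiber with $t \ne 0$.
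\end{proof}

\section{Proof of Theorem \ref{any}} \label{any.sec}

We estimate the dimension of the set of vectors with nontrivial stabilizer, as in \cite{AP} and \cite[\S1]{GG1}, but we sort elements by rank instead of by conjugacy class. The estimate comes from the next lemma. It combines Kempf's theorem with the relation between instability and slice rank of tensors, as in \cite{BCC} and \cite{Der}.

\begin{lem} \label{tensor}
Let $L$ be an irreducible representation of $G$, and let $A \subseteq \End(L)$ be a subspace stable under conjugation by $G(k)$. For subspaces $K, I \subseteq L$,
\[
\dim \{ a \in A \mid aK \subseteq I \} \le \frac{\codim K + \dim I}{\dim L}\, \dim A.
\]
\end{lem}

\begin{proof}
We may assume $A \ne 0$. Consider the trilinear form $\tau(a,v,f) := f(av)$ on $A \times L \times L^*$ and the group $\Gamma := \SL(A) \times \SL(L) \times \SL(L^*)$. We claim that $0$ is not in the closure of $\Gamma\tau$.

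If it were, then by \cite[Th.~3.4, Cor.~3.5]{Kempf} there would be a cocharacter $\la = (\la_1, \la_2, \la_3)$ of $\Gamma$ that drives $\tau$ to $0$ and whose parabolic subgroup contains the stabilizer of the line $k\tau$. Each $g \in G(k)$ fixes $\tau$, so after rescaling its three actions it gives an element of that stabilizer. Hence $G(k)$ preserves the flags defined by $\la_2$ and $\la_3$, and $\la_2 = \la_3 = 1$ by irreducibility. But $\tau(a, -, -) \ne 0$ for every eigenvector $a$ of $\la_1$, and the weights of $\la_1$ sum to zero. So $\la$ does not drive $\tau$ to $0$, and the claim is proved.

Let $A'$ be the subspace in the statement, so that $\tau$ vanishes on $A' \times K \times I^\perp$. Let $c_1, c_2, c_3$ be the codimensions of these three subspaces, each divided by the dimension of the ambient space. Give the $i$-th subspace weight $-c_i$ and a complement weight $1 - c_i$. After clearing denominators this defines a cocharacter of $\Gamma$. Any triple of weight vectors on which $\tau$ is nonzero has total weight at least $1 - c_1 - c_2 - c_3$. By the claim this number is not positive. Thus $1 - c_1 \le c_2 + c_3$, as required.
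\end{proof}

\begin{proof}[Proof of Theorem \ref{any}]
Let $(L_i, \rho_i)$, $1 \le i \le e$, be the composition factors. By hypothesis their sum is faithful. For $r = (r_1, \ldots, r_e)$, give
\[
X_r := \{ g \in G \mid \rank(\rho_i(g) - 1) = r_i \ \forall i \}, \quad
Y_r := \{ x \in \g \mid \rank \drho_i(x) = r_i \ \forall i \}
\]
their reduced structures. Then $X_0 = \{1\}$ and $Y_0 = \{0\}$. We claim that
\begin{equation} \label{strata}
\dim X_r < \sum r_i \quad \text{and} \quad \dim Y_r < \sum r_i \qquad (r \ne 0).
\end{equation}

The tangent space at $b$ to the variety of matrices of the same rank as $b$ consists of the maps sending $\ker b$ into $\im b$. Given $g \in X_r$ or $x \in Y_r$, let $K_i$ and $I_i$ be the kernel and image of $\rho_i(g) - 1$ or of $\drho_i(x)$. Since $\rho_i(g) I_i = I_i$, in both cases the tangent space embeds in
\[
\s := \{ a \in \g \mid \drho_i(a) K_i \subseteq I_i \text{ for all $i$} \}.
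\]
Renumber so that the ratios $\delta_i := r_i/\dim L_i$ are nondecreasing, and put $\delta_0 := 0$. Let $N_j := \bigcap_{i<j} \ker \rho_i$ and $\n_j := \Lie(N_j)$, so $\n_1 = \g$ and $\n_{e+1} = 0$. Lemma \ref{tensor}, applied to $A = \drho_j(\n_j) \cong \n_j/\n_{j+1}$, gives
\[
\dim\, (\s \cap \n_j)/(\s \cap \n_{j+1}) \le 2\delta_j \dim \n_j/\n_{j+1}.
\]
We have $2\dim \n_j < \sum_{i \ge j} \dim L_i$, by hypothesis if $N_j \ne 1$ and trivially otherwise. Summing by parts and using $r \ne 0$,
\[
\dim \s \le \sum_j 2(\delta_j - \delta_{j-1}) \dim \n_j < \sum_j (\delta_j - \delta_{j-1}) \sum_{i \ge j} \dim L_i = \sum_i r_i.
\]
This proves \eqref{strata}.

The subspace of $V$ fixed by an element of $X_r$, or killed by an element of $Y_r$, has codimension at least $\sum r_i$. There are finitely many $r$, so by \eqref{strata} the union of these subspaces over $r \ne 0$ is not dense. Outside this union, $G_v(k) = 1$ and $\g_v = 0$.
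\end{proof}

\section{Natural and adjoint summands} \label{nat.sec}

\begin{lem} \label{nat}
For each of the following actions, the generic stabilizer has positive dimension under the stated condition and is trivial otherwise:
\begin{enumerate}
\item $\SL_n$ on $aM \op bM^*$, if $a, b \le n-1$ and $a + b \le 2n-3$;
\item $\Sp_n$ on $mM$, if $m \le n-1$;
\item $\SO_n$ on $mM$ (with $n$ even or $p \ne 2$), if $m \le n-2$.
\end{enumerate}
\end{lem}

\begin{proof}
A generic vector and covector reduce $\SL_n$ to $\SL_{n-1}$. The stabilizer in $\SL_r$ of $c$ generic vectors is trivial if $c \ge r$ or $r = 1$, and has positive dimension otherwise. Two generic vectors reduce $\Sp_n$ to $\Sp_{n-2}$, and $\Sp_2 = \SL_2$. Finally, $m \le n-2$ generic vectors reduce $\SO_n$ to $\SO_{n-m}$, and $\SO_2 = \Gm$ acts faithfully on $M$.
\end{proof}

\begin{lem} \label{K}
Let $K = \SL(U_1) \times \cdots \times \SL(U_\ell)$ with $\ell \ge 2$ and $\dim U_i = 2$. Put $P := \bigoplus U_i$ and $Q := \bigoplus_{i<j} U_i \ot U_j$. The generic stabilizer on $mP \op cQ$ has positive dimension if $c = 0$ and $m \le 1$, or if $m = 0$ and $(\ell, c)$ is $(2,1)$, $(2,2)$ or $(3,1)$. In all other cases $mP \op cQ$ is virtually free.
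\end{lem}

\begin{proof}
The case $c = 0$ is clear. If $c > 0$, generic elements of $U_1 \ot U_j$ for $j = 2, \ldots, \ell$ reduce $K$ to a diagonal $\SL_2$. This group acts on $m\ell$ vectors and, by conjugation, on $c\binom{\ell}{2} - \ell + 1$ square matrices. If $m > 0$, the stabilizer is trivial. If $m = 0$, it is $\SL_2$, a maximal torus or the center according as there are $0$, $1$ or more matrices.
\end{proof}

\begin{lem} \label{adj}
Proposition \ref{ss} holds if $V$ has $\ad$ as a summand.
\end{lem}

\begin{proof}
It suffices to treat $\ad \op L$ with $L$ small, because we will see that this module is terminal. It reduces to $T.W_0$ acting on $L$. The generic stabilizer meets $T$ in a central subgroup, so it is finite \'etale modulo the kernel. It remains to decide whether a coset $wT$ with $1 \ne w \in W_0$ meets it.

For $\SL_3$ and $\SL_4$, the generic $T$-orbits in $M$ are the fibers of the product of the coordinates. For $\Spin_{2\ell}$ they are the fibers of $(x_1y_1, \ldots, x_\ell y_\ell)$, in hyperbolic coordinates. These orbits are preserved by even permutations and by even sign changes respectively. So the modules $\ad \op M$ in Table \ref{t.et} are not virtually free.

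In the other cases, suppose that $wT$ meets the generic stabilizer. The nonzero weights $\mu$ of $L$ have multiplicity 1. A relation $\sum c_\mu \mu = 0$ among them gives a $T$-invariant Laurent monomial in the weight coordinates, which must be fixed by $w$. Hence $c_{w\mu} = c_\mu$ for all $\mu$. We check that this forces $w = 1$ in each remaining case with $W_0 \ne 1$.

For $L = \ad$, the relations $\alpha + (-\alpha) = 0$ give $w\alpha = \pm\alpha$ for all roots, so $w = \pm 1$. A relation $\alpha + \beta + \gamma = 0$ excludes $-1$. A relation among three short roots excludes $-1$ for $G_2$ on $M$. For $E_7$ on $M$, use the weights $e_1 + e_2$, $e_3 + e_4$, $e_5 + e_6$, $e_7 + e_8$, in coordinates for a subsystem $A_7$. For $\SL_3$ on $S^2$, the relation $2e_1 + 2e_2 - 2(e_1 + e_2) = 0$ is not fixed by a 3-cycle.

Finally, let $L = \Delta$ for $D_\ell$ with $\ell \ge 5$. For any four coordinates there is a relation $\mu_1 + \mu_2 - \mu_3 - \mu_4 = 0$ among distinct weights, with $\mu_1$ and $\mu_2$ differing exactly in those coordinates. A nontrivial sign change fixing the relation must exchange $\mu_1$ and $\mu_2$, so it changes exactly those four signs. This cannot hold for every choice of four coordinates.
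\end{proof}

In \S\S\ref{G.sec}--\ref{E.sec}, $V$ is as in Proposition \ref{ss}, with all summands small and different from $\ad$.

\section{Type $G_2$} \label{G.sec}

\begin{lem} \label{oct}
The generic stabilizer of $G_2$ on $2\Oct$ has positive dimension. A direct sum of three modules, each of which is $\Oct$, $\Oct_0$ or $\Oct/k$, is generically free.
\end{lem}

\begin{proof}
The trace and norm are invariant, so orbits in $2\Oct$ have dimension at most 12. Write $\Oct = ke_1 \op ke_2 \op U \op U^*$ for the Peirce decomposition. The stabilizer of the idempotent $e_1$ is $\SL(U) = \SL_3$. A basis of $U$ generates $\Oct$, so three generic elements taken from $\Oct$ or $\Oct_0$ also generate, and have trivial stabilizer. This finishes the proof unless $p = 2$ and some summand is $\Oct/k$.

In that case, a generic element of $\Oct/k$ is conjugate to a multiple of $e_1$. An element $e_1 + c$, with $c$ a scalar in a $k$-algebra, is idempotent only if $c^2 = c$. So the s.g.p.\ on $\Oct/k$ is $\SL_3 \rtimes \Z/2$, with $\Z/2$ exchanging $U$ and $U^*$. The other two modules have $2U \op 2U^*$ as a summand, on which $\SL_3$ is generically free. The pairing of the first vector with the second covector is moved by $\Z/2$, so we conclude by \eqref{comp}.
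\end{proof}

For $G = G_2$ we have $V = mM$ with $m \ge 3$. If $p \ne 2$, then $M = \Oct_0$ and we are done.

Let $p = 2$, so $M = \Oct_0/k$ is symplectic of dimension 6. If $x \in \Oct_0$ and $g \in G(k)$ satisfy $gx = x + c$ with $c \in k$, then comparing norms gives $c^2 = 0$. So $G_v(k) = 1$ by the lemma.

The Lie algebra $\mathfrak{sp}(M)$ contains the submodule $\La^2 M$ of alternating tensors. Let $\n$ be the kernel of the contraction $\La^2 M \to k$. Then $\dim \n = 14$ and $\dim \mathfrak{sp}(M)/\n = 7$. As $\g$ is an irreducible module of dimension 14, its image is $\n$. The annihilator in $\La^2 M$ of a subspace $X \subseteq M$ is $\La^2(X^\perp)$. If $\dim X = 3$, this meets $\n$ nontrivially. If $X$ is nondegenerate of dimension 4, it does not. Hence $\g_v \ne 0$ for $m = 3$, and $V$ is generically free for $m \ge 4$.

\section{Type $A$} \label{A.sec}

Let $G = \SL_n$. Sums of copies of $M$ and $M^*$ are covered by Lemma \ref{nat}.

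\subsection*{A summand $S^2$}
Here $p \ne 2$ and $n \ge 3$, and we reduce to $\SO_n$ acting on the other summands. If they are all $M^{(*)}$, apply Lemma \ref{nat}. The s.g.p.\ of $\SO_n$ on $S^{2(*)}$ is its diagonal subgroup $(\Z/2)^{n-1}$, and on $\La^{2(*)}$ it is a maximal torus. So $2S^{2(*)}$ and $S^2 \op \La^{2(*)}$ are as claimed in the tables, and they are terminal.

For $n = 6$, the restriction of $\La^3$ to $\SO_6 = \SL_4/\mu_2$ is $S^2 \op S^{2*}$. So $S^2 \op \La^3$ has s.g.p.\ $(\Z/2)^2$ and is terminal. For $n = 7, 8$, the restriction of $\La^{3(*)}$ is irreducible and almost faithful, has dimension greater than $\dim \SO_n$, and is in neither table. It is therefore virtually free.

For the rest of the section, assume that no summand is $S^{2(*)}$.

\subsection*{Summands $\La^2$ and $M$ only}
Suppose $n \ge 4$ and $V$ has $c \ge 1$ summands $\La^{2(*)}$, $a$ summands $M$ and $b$ summands $M^*$. Put $m := a+b$.

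Let $n = 2\ell$. If $c = 1$, we reduce to $\Sp_n$ on $mM$. If $c \ge 2$, the second summand is the space of self-adjoint operators that are alternating for the first. A generic one has $\ell$ orthogonal eigenspaces of dimension 2, as in \cite[\S8]{GG3}. So we reduce to the group $K$ of Lemma \ref{K}, acting on $mP \op (c-2)Q$ and a trivial module. The exceptions are $c = 2$, $m \le 1$, and $m = 0$, $(n,c) = (4,3)$, $(4,4)$, $(6,3)$. Those with $n = 4$ and $c \ge 3$ appear in Table \ref{t.net} under $\Spin_6$.

Now let $n = 2\ell+1$, and dualize if necessary so that $\La^2$ occurs. The divided power $\omega^{(\ell)}$ of $\omega \in \La^2$ lies in $\La^{n-1} = M^*$.

\subsubsection*{Case $c = 1$}
If $a \ge 1$, then $\La^2 \op M$ has s.g.p.\ $\Sp_{n-1}$. So the generic stabilizer has positive dimension if $m \le n-1$ and is trivial otherwise. If $a = 0$ and $b \le n-2$, it has positive dimension, because this is so even with $a = 1$. If $b \ge n-1$, then $\omega^{(\ell)}$ and the $b$ covectors span $M^*$, and the stabilizer is trivial.

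\subsubsection*{Both $\La^2$ and $\La^{2*}$ occur}
A generic pair determines a hyperplane, a complementary line, and two alternating forms on the hyperplane. So we again reduce to $K$. Each $M^{(*)}$ restricts to $P \op k$, and each further $\La^{2(*)}$ has $P \op Q$ as a summand. By Lemma \ref{K}, the only exception is $c = 2$, $m \le 1$.

\subsubsection*{Only $\La^2$ occurs and $c \ge 2$}
Write $M = X \op Y$, with bases $x_0, \ldots, x_\ell$ and $y_1, \ldots, y_\ell$. Let $H$ be the stabilizer of
\[
\omega := \sum_{i=1}^\ell x_{i-1} \wedge y_i \quad \text{and} \quad \omega' := \sum_{i=1}^\ell x_i \wedge y_i.
\]
The coefficients of $(\omega + t\omega')^{(\ell)}$ span $Y^\perp$, so $H$ preserves $Y$ and is trivial on $M/Y$. Considering the image of $\omega$ in $(M/Y) \ot Y$, we see that $H$ is trivial on $Y$. The map $x_i \mapsto x_i + \sum_j h_{ij} y_j$ fixes $\omega$ and $\omega'$ if and only if $h_{i-1,j} = h_{j-1,i}$ and $h_{ij} = h_{ji}$ for $1 \le i, j \le \ell$. This means that $h_{ij} = \phi(t^{i+j-1})$ for a linear form $\phi$ on the polynomials of degree $< 2\ell$. Thus $\dim H = n-1$, the orbit of $(\omega, \omega')$ is open, and $H$ is the s.g.p.

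A vector with $X$-component $\sum a_i x_i$ is fixed if and only if $\phi$ kills all multiples of $\sum a_i t^i$ of degree $< 2\ell$. A covector $f$ is fixed if and only if the same holds for $\sum f(y_j) t^{j-1}$. So one generic vector or covector leaves a stabilizer of dimension $\ell$ or $\ell - 1$, which is positive. Two leave the trivial group, because the multiples of two coprime polynomials of degree at most $\ell$ span the polynomials of degree $< 2\ell$.

Finally, if an element of $H$ fixes a third bivector, then the map $(h_{ij}) \colon X \to Y$ kills the support of its component in $\La^2 X$. That support is a generic subspace of $X$ of dimension at least 2, so the element is trivial. Once more the only exception is $c = 2$, $m \le 1$.

\subsection*{A summand $\La^3$}
Write $V = \La^3 \op V_2$, and let $H$ be as in Table \ref{t.sgp}.

\subsubsection*{Case $n = 6$}
On a second copy of $\La^3$, the generic stabilizer lies in $H^\circ$ by \eqref{comp}. The nontrivial part of this module is $\Hom(U_1, U_2) \op \Hom(U_2, U_1)$, and a generic pair of maps is stabilized by a maximal torus of a diagonal $\SL_3$. So $2\La^3$ has a 2-dimensional generic stabilizer and is terminal.

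Let $V_2 = aM \op bM^*$. By Lemma \ref{nat}, the stabilizer has positive dimension if $a, b \le 2$ and $a + b \le 3$. Otherwise $H^\circ$ is generically free and $\SL(U_1)$ has a nonconstant invariant on $aU_1 \op bU_1^*$, so \eqref{comp} applies.

In the remaining case we may assume that $\La^2$ is a summand of $V_2$. As $\dim V > 35$, it is not the only one. As an $H$-module, $\La^2 = (U_1 \ot U_2) \op M^*$, so $V_2$ has a summand $(U_1 \ot U_2) \op M^* \op M^{(*)}$. A generic $z \in U_1 \ot U_2$ reduces $H^\circ$ to $\SL_3$ acting on $2U \op 2U^*$, which is generically free. Write $(f_1, f_2)$ for the element of $M^*$ and $(u_1, u_2)$ for the element of $M^{(*)}$. Then \eqref{comp} applies with the invariant $f_1(u_1)$ if $M^{(*)} = M$, and with $z(f_1, u_2)$ if $M^{(*)} = M^*$.

\subsubsection*{Case $n = 7$}
For $V_2 = mM^{(*)}$, the stabilizer has positive dimension if $m \le 2$ by Lemma \ref{stable}, and is trivial if $m \ge 3$ by Lemma \ref{oct}. It remains to see that $\La^{2(*)}$ and $\La^{3(*)}$ are generically free for $G_2$.

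Let $p \ne 2$. The module $\Delta \op \ad$ for $\Spin_7$ is virtually free by Lemma \ref{adj}, and it reduces to $G_2$ on $\La^2$. We saw above that $\La^3$ is generically free even for $\SO_7$.

Let $p = 2$. In both modules the long roots have multiplicity 1 and the short roots have multiplicity at least 2. The only other nonzero weights are twice the short roots, which belong to a factor $M^{[2]}$. So $\ad$ and $M$ are among the composition factors for $G_2$, and Lemma \ref{adj} and Proposition \ref{degen}\eqref{degen.free} apply.

\subsubsection*{Case $n = 8$}
If $V_2 = M^{(*)}$, the stabilizer has positive dimension by Lemma \ref{stable}. On $2M^{(*)}$, the group $H^\circ$ has two composition factors $\ad$, so it is generically free by Lemma \ref{adj} and Proposition \ref{degen}. If $p = 2$, then $M^{(*)} = \mathfrak{sl}_3$ with $\eps$ acting by transposition. Transposition moves $\tr(x^2yxy^2)$: for diagonal $x$, it changes the coefficient of $y_{12}y_{23}y_{31}$ by the Vandermonde determinant of $x$. So \eqref{comp} applies.

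The module $\La^{2(*)} \op \La^3$ reduces to $\Sp_8$ on $\La^3$. Among the composition factors are $M$ and $L(\omega_3)$. The latter is almost faithful of dimension at least 40, hence terminal, and Proposition \ref{degen} applies.

Finally, $\La^{3(*)}$ is generically free for $H$ by Theorem \ref{any}, because it has a faithful composition factor of dimension greater than 16. For $p \ne 2$, take the factor $L(2\omega_1 + 2\omega_2)$ of highest weight, which has dimension 27 or 19. For $p = 2$, that factor is $\ad^{[2]}$ and the maximal remaining weights are $3\omega_1$ and $3\omega_2$. They give the factor $L(3\omega_1) \op L(3\omega_2)$ for $H$, of dimension 18.

\section{Type $C$} \label{C.sec}

Let $G = \Sp_{2\ell}$ with $\ell \ge 2$. Lemma \ref{nat} covers $mM$.

Let $V = cL(\omega_2) \op mM$ with $c \ge 1$. This reduces to $K.W_1$, and $K$ acts on $mP \op (c-1)Q$ and a trivial module. Since $\dim V > \dim G$, we have $m \ge 2$ or $c \ge 2$. The group $W_1$ permutes faithfully the determinants on the spaces $2U_i$, and also those on the spaces $U_i \ot U_j$, so \eqref{comp} applies. By Lemma \ref{K}, the exceptions have $m = 0$ and $(\ell, c) = (2,3)$ or $(3,2)$. The first appears in Table \ref{t.net} under $\Spin_5$.

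Finally, suppose $\ell = 3$, $p \ne 2$, and $L(\omega_3)$ is a summand. We reduce to $\SL(U) = \SL_3$. The module $L(\omega_3)$ restricts to $S^2U \op S^2U^* \op 2k$, so $2L(\omega_3)$ has s.g.p.\ $(\Z/2)^2$ and is terminal. The module $L(\omega_2)$ has composition factors $\ad$, $U$ and $U^*$, so it is generically free for $\SL_3$ by Lemma \ref{adj} and Proposition \ref{degen}. So is $2M = 2U \op 2U^*$. This leaves only $L(\omega_3) \op M$, whose dimension is less than $\dim G$.

\section{Types $B$ and $D$} \label{B.sec}

We first consider sums of spinors.

\begin{lem} \label{spin}
Let $W$ be a nonzero direct sum of spin or half-spin modules for $\Spin_r$, where $4 \le r \le 14$. Assume that the two half-spin modules occur equally often if $r = 4, 6$, and that both occur if $r = 8$. Then the generic stabilizer has positive dimension if $\dim W \le \sigma_r$, and $W$ is virtually free otherwise, where
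\[
\begin{array}{c|ccccccccccc}
r&4&5&6&7&8&9&10&11&12&13&14\\ \hline
\sigma_r&4&12&16&24&32&32&48&32&64&64&64
\end{array}
\]
\end{lem}

\begin{proof}
For $r \le 6$ this follows from Lemmas \ref{nat} and \ref{K}. One spinor reduces $\Spin_7$ to $G_2$, and one half-spinor of each kind reduces $\Spin_8$ to $G_2$. The other summands restrict to $\Oct$, so Lemma \ref{oct} settles $r = 7, 8$. For $r = 9$ and $r \ge 11$ we have $\sigma_r < \dim \Spin_r$, so there we need only prove virtual freeness. Write $\Delta_\pm$ for the half-spin modules.

Let $r = 9$. The module $3\Delta$ for $\Spin_9$ and the module $3\Delta_+ \op 2\Delta_-$ for $\Spin_8$ reduce to the same action of $\Spin_7$, and the latter is generically free.

Let $r = 10$. We claim that $2\Delta_+$ has s.g.p.\ $G_2$. Let $\Spin_8$ be the stabilizer of a hyperbolic pair $e, f \in M$. Under $\Spin_8$, the module $\Delta_+$ is a sum of two inequivalent half-spin modules. The equivariant quadratic map $\kappa \colon \Delta_+ \to M$, which is defined over $\Z$, restricts on these to the invariant quadratic forms times $e$ and $f$ respectively. Take vectors $v_1, v_2$ of norm 1 in the two summands. Their stabilizer fixes $e$ and $f$, so it lies in $\Spin_8$ and equals $G_2$. The orbit of $(v_1, v_2)$ has dimension 31, and the homogeneous invariant $\langle \kappa(v_1), \kappa(v_2) \rangle$ is nonzero on it. So its scalar multiples are dense, which proves the claim. Among three half-spin modules two are isomorphic, and each further one restricts to $2\Oct$. Now apply Lemma \ref{oct}.

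Let $r = 12$. By \eqref{comp}, $2\Delta_+ \op W'$ reduces to $\SL(U) = \SL_6$ acting on $\La^2U \op \La^2U^* \op W'$. If $W'$ is $\Delta_+$, $\Delta_-$ or $M$, it has a summand $\La^2U \op \La^2U^*$ or $U \op U^*$. So the action is virtually free by \S\ref{A.sec}. The choices $W' = \Delta_\pm$ settle $r = 12$. The choice $W' = M$ settles $r = 11$, since $M \op 2\Delta_+$ also reduces to $\Spin_{11}$ on $2\Delta$.

Let $r = 14$. We apply Theorem \ref{any} to $H = (G_2 \times G_2).\eps$ acting on $\Delta_\pm$. The module $\Oct$ has one nontrivial composition factor, which is faithful of dimension 7 or 6. A normal subgroup scheme $N \ne 1$ of $H$ lying in one copy of $G_2$ acts nontrivially on factors of total dimension at least $48 > 2 \cdot 14$. Any other acts nontrivially on all the nontrivial factors, and these have total dimension at least $60 > 2 \cdot 28$. So any sum of two half-spin modules is generically free. Restricting to $\Spin_{13}$ gives the last case.
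\end{proof}

Now let $G = \Spin_n$ with $n \ge 7$ and $V = mM \op s\Delta$. If $s = 0$, or if $n = 8$ and all summands are isomorphic, then Lemma \ref{nat} applies (using triality in the latter case).

Otherwise $n \le 14$. For $m \le n-4$ we reduce to $\Spin_{n-m}$ acting on $s\Delta$, and the hypotheses of Lemma \ref{spin} hold. If $m = n-4$, and hence if $m \ge n-4$, the action is virtually free, because $\dim \Delta \ge 8$. So the exceptions are the solutions of
\[
m < n-4, \qquad s\dim \Delta \le \sigma_{n-m}, \qquad mn + s\dim \Delta > \tbinom{n}{2}.
\]
These are the ones listed in Table \ref{t.net}.

\section{Types $F_4$ and $E$} \label{E.sec}

Here $V = mM^{(*)}$, and there is nothing left to prove for $E_8$.

For $F_4$ we have $m \ge 3$, and $3M$ reduces to $\Spin_8.W_2$ on $2M$. Each copy of $M$ has the three 8-dimensional modules as summands. So $\Spin_8$ is generically free by \S\ref{B.sec}. The group $W_2$ permutes the three quadratic forms on a copy of $M$, so \eqref{comp} applies.

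For $E_6$ we have $m \ge 3$, and we reduce to $F_4$ on $m-1$ copies of the Albert algebra. The coefficients of the characteristic polynomial are three independent invariants on each copy. So for $m = 3$ the orbits have dimension at most 48, and the stabilizer has positive dimension. For $m \ge 4$, the action is generically free by the case of $F_4$ and Proposition \ref{degen}.

For $E_7$ we have $m \ge 3$. By \eqref{comp}, $3M$ reduces to $E_6$ on $2U \op 2U^*$, which we have just seen is generically free. This completes the proof of Proposition \ref{ss}. \hfill$\qed$

\section{Examples in degenerate characteristic} \label{eg.sec}

The following faithful representations show that ``only if'' in Theorem \ref{MT} fails for each type in each degenerate characteristic.

\begin{eg}[$p$ special]
Let $G$ be $\Sp_{2\ell}$ with $\ell \ge 3$, $F_4$ or $G_2$, with adjoint group $\bar{G}$, and take $V = \Lie(\bar{G}) \op M$. Every root has nonzero differential on a maximal torus of $\bar{G}$. So the generic stabilizer on the first summand has identity component a maximal torus, and the generic stabilizer on $V$ is \'etale. But $V_c$ is $L(\omega_2) \op M$, $2M$ or $2M$ respectively, so $\dim V_c \le \dim G$.

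For $\SO_{2\ell+1}$ with $p = 2$ and $\ell \ge 1$, the sum of $2\ell+1$ copies of $k^{2\ell+1}$ is generically free and has $V_c = 0$. This also covers type $A_1$ with $p = 2$.
\end{eg}

\begin{eg}[$p = 3$]
For $\SL_2$, the binary cubics have s.g.p.\ $\Z/3$ \cite[\S2]{GG4}, and $V_c = M$. For $\SL_3$, the module $\mathfrak{sl}_3 \op M$ is generically free, since $\mathfrak{sl}_3$ has a maximal torus as s.g.p. Its semisimplification $\ad \op k \op M$ is not generically free.
\end{eg}

\begin{eg}[$p = 2$]
In each of the following cases the generic stabilizer is \'etale, although $V_c$ is in Table \ref{t.net}. For $G_2$, take $3\Oct$. For $\SO_n$ with $n \ge 8$ even, take $(n-2)M \op \Delta^{[2]}$; the subgroup $\SO_2$ acts on the last summand with weights $\pm 1$. For $\SL_n$ with $n \ge 3$, take $S^2(M^*) \op M^* \op (n-2)M$. This reduces to $\mathrm{O}_r$ acting on $r-1$ vectors, where $r$ is whichever of $n$ and $n-1$ is even, and Lemma \ref{nat} applies.
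\end{eg}

\section{Proof of Theorem \ref{MT}} \label{MT.sec}

\subsection*{Sufficiency}
Let $V$ be any faithful representation with $\dim V_c > \dim G$ and $V_c$ not in Table \ref{t.net}. By Proposition \ref{ss}, the stabilizer $H$ of a generic vector in $V_c$ is finite with central identity component. Write the semisimplification of $V$ as $V' = V_c \op V''$. By Lemma \ref{toral}, the generic stabilizer on $V'$ is the kernel of $H$ on $V''$.

The center of $G$ is diagonalizable, so it acts faithfully, and hence generically freely, on $V'$. Therefore the generic stabilizer on $V'$ is \'etale. It is central, and so trivial, if $V_c$ is not in Table \ref{t.et}. The same holds if $G$ acts nontrivially on $V''$, because the kernel of $G(k)$ on $V''$ is then central. Proposition \ref{degen} transfers both conclusions to $V$.

\subsection*{Necessity when all factors are almost faithful}
If $\dim V \le \dim G$, the stabilizer has positive dimension by Lemma \ref{stable}. Suppose $V_c$ is in one of the tables. Any two of its irreducible summands are isomorphic, or are both Weyl modules, or (for $\ad \op M$) have different central characters. In each case they have no nonsplit extensions \cite[II.2.12, II.4.13]{Jan}. So $V \cong V_c$, and Proposition \ref{ss} applies.

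\subsection*{Necessity when $p$ is not degenerate}
If $p = 0$, then $V$ is the sum of $V_c$ and a trivial module, so assume $p > 0$. Let $\Gt$ be the simply connected cover of $G$, with Lie algebra $\gt$ and Frobenius kernel $\Gt_1$. Then $p$ is not special and $\gt$ is perfect. The composition factors that are not almost faithful are exactly those on which $\Gt_1$ acts trivially, and $\gt$ kills any module having only such factors. In particular $V_c \ne 0$.

We use the following result of Jantzen \cite[\S4]{Jan91} (compare \cite[II.12.2]{Jan}). For $p$ not special and $\la$ restricted, $H^1(\Gt_1, H^0(\la)) = 0$ unless $\la \equiv -\alpha$ modulo $p$ for a simple root $\alpha$.

No such congruence holds if $L(\la)$ is small, or is one of the irreducible modules for $\Sp_4$ and $\Sp_8$ at the bottom of Table \ref{t.net}. Indeed, for $p \ge 5$ no coefficient of $\la$ equals $p-2$; for $p = 3$ no two adjacent coefficients are nonzero; and for $p = 2$ the type is $E$ and $\la$ is the fundamental weight of an end node. By \cite{Lue}, $H^0(\la)/L(\la)$ is $M$ for the two symplectic modules, and it is zero for small modules except possibly for
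\begin{equation} \label{bad}
\ad; \qquad \text{$L(\omega_2)$ for $\Sp_{2\ell}$ with $p \mid \ell$;} \qquad \text{$M$ for $F_4$ with $p = 3$.}
\end{equation}
The long exact sequence now gives $H^1(\Gt_1, L) = H^1(\Gt_1, L^*) = 0$ for all these $L$ outside \eqref{bad}. The same holds for the tensor products in the two tables, since they restrict to $\Gt_1$ as multiples of $\La^2$ or $M$.

\subsubsection*{Part \eqref{MT.et}}
Suppose $\dim V_c \le \dim G$ or $V_c$ is in Table \ref{t.net}. We must show that $\g_v \ne 0$ for generic $v$.

Assume first that no summand of $V_c$ is in \eqref{bad}. The vanishing of $H^1$ gives a decomposition $V = W \op W'$ of $\Gt_1$-modules, in which $W$ has no trivial composition factors and $W'$ has only trivial ones. It is unique, hence $G$-stable, and $\gt W' = 0$. Let $G_W$ be the image of $G$ in $\GL(W)$. By the case already proved, $\Lie(G_W)_w \ne 0$ for generic $w \in W$.

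The central characters show that $\gt \to \Lie(G_W)$ is an isomorphism, unless $p = 3$ and $W$ is $\La^3$ or $2\La^3$ for $\SL_6$, or $\La^3$ for $\SL_9$. In those cases the image has codimension 1, and $\dim \Lie(G_W)_w \ge 2$ by \S\ref{A.sec} and \cite[Table 1]{GG3}. Either way, some element of $\gt_w$ acts nontrivially on $W$. Its image in $\g$ is nonzero and kills $w + W'$.

If some summand is in \eqref{bad}, then $V_c$ is $\ad$; or $L(\omega_2)$ or $L(\omega_2) \op M$ for $\Sp_{2\ell}$; or $p = 3$ and $V_c$ is $2L(\omega_2)$ for $\Sp_6$, or $M$ or $2M$ for $F_4$. Leave $L(\omega_2) \op M$ aside for the moment. In the other cases we find a noncentral diagonalizable $D \subseteq \Gt_1$ and $u \in V_c^D$ with
\begin{equation} \label{transv}
\gt u + V_c^D = V_c.
\end{equation}
As $D$ acts trivially on the other composition factors, Proposition \ref{degen}\eqref{degen.D} then shows that a generic $v \in V$ is fixed by a conjugate of $D$. Hence $\g_v \ne 0$.

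For $\ad$ and $L(\omega_2)$, let $D$ be the Frobenius kernel of a maximal torus and let $u$ be a generic vector of weight zero. Then $\gt u$ contains every nonzero weight space, which gives \eqref{transv}.

For $2L(\omega_2)$ and $2M$, let $u$ be generic. By the reductions in \S\S\ref{C.sec}--\ref{E.sec}, the identity component of its stabilizer is, respectively, a torus $\Gm$ with weights $\pm 1$ on $M$, and the subgroup $\SL_3 \subset G_2 \subset \Spin_8$. Let $D$ be the central $\mu_3$ of this group. Since $\gt_u \subseteq \gt^D$, the map $\gt/\gt^D \to V_c/V_c^D$ given by $x \mapsto xu$ is injective. Both sides have dimension 12 for $\Sp_6$ and 36 for $F_4$, so \eqref{transv} holds. The case $V_c = M$ for $F_4$ follows by projecting from $2M$.

It remains to treat $V_c = L(\omega_2) \op M$. Decompose $V = V^+ \op V^-$ under the center $\{\pm 1\}$. By the above, $V^-$ is the sum of $M$ and a module killed by $\g$, and after conjugation a generic $v^+ \in V^+$ is fixed by the Frobenius kernel of the maximal torus. No long root is congruent modulo $p$ to a weight of $V^+$. So the subalgebra $\mathfrak{sl}_2$ attached to a long root kills $v^+$. This subalgebra maps $V^-$ into a 2-dimensional space, so $\g_v \ne 0$.

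\subsubsection*{Part \eqref{MT.free}}
In view of part \eqref{MT.et}, we may suppose that $V_c$ is in Table \ref{t.et} and that all other composition factors are trivial. We must show that $V$ is not generically free.

Assume first that $V_c$ is neither $L(2\omega_1)$ for $\Spin_n$ nor $L(\omega_4)$ for $\Sp_8$. Then each summand $L$ of $V_c$ is a Weyl module, or has nontrivial central character, or has $H^0(\Gt_1, L) = H^1(\Gt_1, L) = 0$. In each case $H^1(\Gt, L) = 0$, and likewise for $L^*$. So the trivial factors split off, and we are in the case already proved.

In the two remaining cases, let $\widehat{G}$ be $\SL_n$ or the simply connected group of type $E_6$ respectively. Take a Chevalley involution of $\widehat{G}$, inverting a maximal torus $\widehat{T}$. Its fixed group $G'$ is $\SO_n$ or $\mathrm{PSp}_8$, which acts on $V$ because the center of $\Gt$ acts trivially. The $(-1)$-eigenspace of the involution on the module $\ad$ for $\widehat{G}$ is $V_c$. Let $D \subseteq G'$ be the 2-torsion subgroup of $\widehat{T}$, and let $u \in V_c$ be a generic element of the image of $\Lie(\widehat{T})$. That image lies in $V_c^D$, and $\gt u$ is a complement to it because no root of $\widehat{G}$ vanishes on $u$. So \eqref{transv} holds. By Proposition \ref{degen}\eqref{degen.D}, a generic vector in $V$ is fixed by a conjugate of the noncentral group $D$. This completes the proof of Theorem \ref{MT}. \hfill$\qed$

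\end{document}
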